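\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathbb{A}^1}
\newcommand{\Gm}[1]{\mathbb{G}_{\mathrm{m},#1}}
\newcommand{\ag}{[\mathbb{A}^1_S/\mathbb{G}_{\mathrm{m},S}]}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mui}{\mu_{\infty}}
\newcommand{\Phimi}{\Phi^{\mathrm{mi}}_{(X,s)}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Hom}{Hom}
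\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}

\title[Fixed points of tame vanishing cycles]{A short proof of the fixed point formula for tame vanishing cycles over \texorpdfstring{$\ag$}{[A1/Gm]}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cisinski and Pippi showed that the monodromy invariant vanishing cycles of a section of a line bundle are the homotopy fixed points of $\mui$ on its tame vanishing cycles over $\ag$. We give a short proof. The base change morphism that defines the former has a tautological equivariant lift, and the Kummer sequence shows that this lift is the specialization morphism. The argument uses neither Chern classes nor absolute purity. It works over any base, and it extends from the constant sheaf to all bounded below complexes.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

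Vanishing cycles entered \'etale cohomology with the work of A.~Grothendieck and P.~Deligne on schemes over a henselian trait \cite{sga7}. A version of the tame theory over the affine line is due to J.~Ayoub \cite{ay07}. In both settings the special fibre is cut out by a function. Suppose that it is instead the zero locus $X_0$ of a section $s$ of a line bundle $\Lc$ on $X$, or equivalently that we are given a morphism $p:X\to\ag$. Two constructions are then available. M.~Pippi \cite{p20} defined \emph{monodromy invariant vanishing cycles} $\Phimi$ by means of the total space $V$ of $\Lc$. D.-C.~Cisinski and M.~Pippi \cite{cp22} used the tower of root stacks of $(\Lc,s)$ to define \emph{tame vanishing cycles} $\Phi^t_p$, which carry a continuous action of $\mui=\varprojlim\mu_n$. Their main theorem \cite[Theorem 9.6]{cp22} relates the two for a torsion ring of coefficients $\Lambda$:
\begin{equation}\label{main}
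  \Phi^t_p(\Lambda)^{\mui}\simeq\Phimi(\Lambda).
\end{equation}

The purpose of this note is to prove \eqref{main} without computing either side. By definition, the right hand side is the cofibre of a base change morphism along $s:X\to V$. The tautological section makes $V$ a stack over $\ag$, and $s$ is a morphism over $\ag$. Hence the base change morphism is the image under $(-)^{\mui}$ of an equivariant one, $b$. It fits in a triangle
\begin{equation}\label{triangle}
\begin{tikzcd}[column sep=small]
  \triv(\Lambda)\arrow[rr,"a"]\arrow[dr,"sp"'] && K\arrow[dl,"b"]\\
  &\Psi^t_{p,\eta}(\Lambda),
\end{tikzcd}
\end{equation}
where $\Psi^t_{p,\eta}$ denotes tame nearby cycles and $sp$ is the specialization morphism, whose cofibre is $\Phi^t_p(\Lambda)$. The triangle commutes by adjunction. It remains to see that $a$ is an equivalence, and this comes down to the vanishing of the Kummer class of $t^N$ when $N\Lambda=0$.

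\subsection*{Related works}
The only earlier proof of \eqref{main} that we know is the one in \cite[\S9]{cp22}. It computes the left hand side on $\mathrm{B}\Gm{S}$ in terms of the universal Chern class, using absolute purity for Artin stacks, a description of transition maps taken from \cite{ay14}, and a presentation of equivariant objects as colimits. It then transports the result to $X_0$, quotes from \cite{p20} a Chern class formula for the right hand side, and compares two morphisms out of the cofibre of $c_1(\Lc_{|X_0})$. The present proof needs none of these steps. In particular it avoids the last one, which is delicate (Remark \ref{ambiguity}). We take only definitions from \cite{cp22,p20}. The geometric inputs are base change and the local cohomology of the affine line at the origin.

The two proofs share one classical fact: torsion classes of degree one on a punctured disk die in the Kummer tower. It is used in \cite[Expos\'e I]{sga7}, in the logarithmic purity theorem of K.~Fujiwara and K.~Kato (see \cite{il02}), and in \cite[Lemma 9.2]{cp22}. B.~Bhatt \cite{bh26} has recently exploited it in the language of infinite root stacks. Proposition \ref{acyclic} is a form of this fact, and we claim no novelty for the fact itself. Our contribution is the reduction of \eqref{main} to it through \eqref{triangle}, and the resulting extension to other coefficients.

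\subsection*{Outline of the paper}
\begin{itemize}
  \item Section \ref{sheaves} recalls two standard facts, on root stacks and on the affine line, together with their proofs.
  \item Section \ref{review} recalls the two kinds of vanishing cycles.
  \item Section \ref{comparison} contains the proof of \eqref{main}.
  \item Section \ref{complements}, which is not needed for \eqref{main}, treats non-constant coefficients and recovers the Chern class formula.
\end{itemize}

\subsection*{Notation}
\begin{itemize}
  \item $S$ is any scheme. The set $\N_S$ of positive integers invertible on $S$ is ordered by divisibility.
  \item $\Lambda$ is a commutative torsion ring in which the residual characteristic exponents of $S$ are invertible. Equivalently, $N\Lambda=0$ for some $N\in\N_S$. We fix such an $N$. Constant sheaves are also written $\Lambda$.
  \item For an Artin stack $Z$ over $S$, we write $\D(Z)$ for the stable $\infty$-category $\D_{\text{\'et}}(Z;\Lambda)$ of \cite{lz17}, and $\D^+(Z)$ for its bounded below part. Functors are derived, $\Hc^q$ denotes cohomology sheaves, and $\Hom=\pi_0\Map$.
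\end{itemize}

\section{\'Etale sheaves on root stacks}\label{sheaves}

\subsection*{The tower of root stacks}
Let $Z$ be an Artin stack over $\ag$, that is, an $S$-stack with a line bundle $\mathcal{M}$ and a section $w$ of $\mathcal{M}$. For $n\in\N_S$, let $Z^{(n)}$ be the base change to $Z$ of the $n$-th power map of $\ag$. This is the stack of $n$-th roots of $(\mathcal{M},w)$ \cite{cad07,agv08}, and its formation commutes with base change in $Z$. For $n\mid m$ there is a projection $u:Z^{(m)}\to Z^{(n)}$, which is itself a stack of $(m/n)$-th roots.

If $w$ vanishes nowhere, then $Z^{(n)}=Z$. If $Z$ is a scheme and $\mathcal{M}=\mathcal{O}_Z$, then
\begin{equation}\label{chart}
  Z^{(n)}=\bigl[\,\Spec_Z\bigl(\mathcal{O}_Z[t_n]/(t_n^n-w)\bigr)\big/\mu_n\,\bigr],
\end{equation}
and $u$ is induced by $t_n=t_m^{m/n}$.

\begin{defn}[{\cite[\S4]{cp22}}]
Put $\D(Z)^{\mui}=\varprojlim_{n}\D(Z^{(n)})$, the limit being taken along the functors $u_*$. An object $K$ thus has components $K_n$ and coherent equivalences $K_n\simeq u_*K_m$. We call their adjoints
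\[
  \tau:u^*K_n\longrightarrow K_m
\]
the \emph{transition morphisms}. The \emph{homotopy fixed points} of $K$ are $K^{\mui}=K_1$. The functor $(-)^{\mui}$ is exact. It has a left adjoint, denoted $\triv$, because the limit is one of presentable $\infty$-categories along right adjoints \cite[Theorem 5.5.3.18]{htt}.
\end{defn}

Let $\D^+(Z)^{\mui}$ be the full subcategory of objects whose components are bounded below. A morphism $f:Z'\to Z$ over $\ag$ induces morphisms $f_n:Z'^{(n)}\to Z^{(n)}$, and the functors $f_{n*}$ define a functor $\bar f_*:\D^+(Z')^{\mui}\to\D^+(Z)^{\mui}$.

\begin{lmm}\label{pullback}
The functor $\bar f_*$ has a left adjoint $\bar f^*$. This adjoint, the unit and the counit are computed componentwise. The transition morphisms of $\bar f^*K$ are the pullbacks of those of $K$.
\end{lmm}

\begin{proof}
A limit of functors that admit left adjoints has a componentwise left adjoint, provided that the exchange morphisms of the transition squares are invertible \cite[Corollary 4.7.4.18]{ha}. So we need $f_n^*u_*\to u_*f_m^*$ to be invertible on $\D^+$, which is proper base change for $u$. To check it, work smooth locally on $Z^{(n)}$ and $Z'^{(n)}$. By \eqref{chart}, $u$ becomes $[W/\Gamma]\to T$, with $W\to T$ a finite morphism of schemes and $\Gamma$ a finite constant group. Then $u_*$ is a finite pushforward followed by the cohomology of $\Gamma$, and both commute with pullback on bounded below complexes. The last assertion holds because the exchange morphism is adjoint to the pullback of the counit $u^*u_*\to\id$.
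\end{proof}

\subsection*{The punctured affine line}
Let $T$ be an $S$-scheme. Write $k:\Gm{T}\to\A_T$ for the inclusion, $z$ for the zero section, $\pi:\A_T\to T$ for the projection and $t$ for the coordinate. The Kummer sequence attaches to $t$ a class $\kappa(t)\in\mathrm{H}^1(\Gm{T},\Lambda(1))$. The next lemma is the simplest case of purity for a smooth pair \cite[Expos\'e XVI, \S3]{sga4}.

\begin{lmm}\label{line}
We have $\Hc^0(k_*\Lambda)=\Lambda$ and $\Hc^q(k_*\Lambda)=0$ for $q\neq0,1$. The sheaf of $\Lambda$-modules $\Hc^1(k_*\Lambda)(1)$ is generated by $\kappa(t)$.
\end{lmm}

\begin{proof}
Poincar\'e duality gives $\pi^!\simeq\pi^*(1)[2]$ \cite[Expos\'e XVIII, 3.2.5]{sga4}. As $\pi z=\id$, we get $z^!\Lambda\simeq\Lambda(-1)[-2]$. The localization triangle yields the first sentence, together with an isomorphism $\Hc^1(k_*\Lambda)(1)\simeq z_*\Lambda$. This isomorphism is natural in the $\Z/N$-module $\Lambda$, so it suffices to check the generator for $\Lambda=\Z/N$. The stalks along $z$ are then cyclic of order $N$. In each of them $\kappa(t)$ has order exactly $N$, since $t$ has valuation one at the origin of the geometric fibre.
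\end{proof}

\section{Review of tame and monodromy invariant vanishing cycles}\label{review}

From now on $X$ is an Artin stack over $S$, for instance a scheme, and $p:X\to\ag$ classifies a pair $(\Lc,s)$. No condition is imposed on $s$. Let $\pi:V\to X$ be the total space of $\Lc$ and let $\Uc$ be the complement of its zero section $z$. The zero locus $X_0$ of $s$ and its complement $U$ are given by the Cartesian squares
\begin{equation}\label{squares}
\begin{tikzcd}
  X_0\arrow[r,"i"]\arrow[d,"s_0"'] & X\arrow[d,"s"] & U\arrow[l,"j"']\arrow[d,"s_U"]\\
  X\arrow[r,"z"'] & V & \Uc.\arrow[l,"k"]
\end{tikzcd}
\end{equation}
Since $U^{(n)}=U$ for all $n$, we have $\D(U)^{\mui}=\D(U)$.

\begin{defn}[{\cite[\S4]{cp22}}]
The \emph{tame nearby cycles} of $E\in\D^+(U)$ are
\[
  \Psi^t_{p,\eta}(E)=\bar i^*\bar j_*E=(i_n^*j_{n*}E)_n\in\D(X_0)^{\mui}.
\]
For $F\in\D^+(X)$, the \emph{specialization morphism}
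\[
  sp:\triv(i^*F)\longrightarrow\Psi^t_{p,\eta}(j^*F)
\]
is the adjoint of the morphism $i^*F\to i^*j_*j^*F=\Psi^t_{p,\eta}(j^*F)^{\mui}$ induced by the unit. The \emph{tame vanishing cycles} of $F$ are $\Phi^t_p(F)=\cofib(sp)$.
\end{defn}

In \cite{cp22} the morphism $sp$ is extracted from a recollement. By \cite[Construction 2.8]{cp22}, it is by definition the adjoint just described.

\begin{defn}[{\cite{p20}, \cite[Definition 9.1]{cp22}}]\label{mi}
The \emph{monodromy invariant vanishing cycles} of $E\in\D(\Uc)$ are
\[
  \Phimi(E)=\cofib\bigl(i^*s^*k_*E\longrightarrow i^*j_*s_U^*E\bigr)\in\D(X_0),
\]
where the arrow is $i^*$ applied to the base change morphism of the right square of \eqref{squares}.
\end{defn}

\section{Comparison of the two kinds of vanishing cycles}\label{comparison}

\begin{construction}\label{lift}
Regard $V$ as a stack over $\ag$ by means of the tautological section of $\pi^*\Lc$. This section pulls back to $s$ along $s:X\to V$, and it vanishes nowhere on $\Uc$. So \eqref{squares} is a diagram over $\ag$, and $\Uc^{(n)}=\Uc$ for all $n$. Put
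\[
  K=\bar i^*\bar s^*\bar k_*\Lambda\in\D(X_0)^{\mui},\qquad\text{so that}\qquad K_n=i_n^*s_n^*k_{n*}\Lambda.
\]
Applying $\bar i^*$ to the base change morphism $\bar s^*\bar k_*\Lambda\to\bar j_*\Lambda$ gives
\[
  b:K\longrightarrow\Psi^t_{p,\eta}(\Lambda).
\]
By Lemma \ref{pullback}, $b^{\mui}$ is the arrow of Definition \ref{mi} for $E=\Lambda$.

The units $\Lambda\to k_{n*}\Lambda$ pull back to morphisms $e_n:\Lambda\to K_n$ satisfying $\tau\circ u^*e_n=e_m$. Let
\[
  a:\triv(\Lambda)\longrightarrow K
\]
be the adjoint of $e_1$.
\end{construction}

\begin{lmm}\label{kummer}
For every $n\in\N_S$ there is a morphism $\rho_n:u^*K_n\to\Lambda$ on $X_0^{(nN)}$ such that, in the homotopy category,
\begin{equation}\label{retraction}
  e_{nN}\circ\rho_n=\tau\qquad\text{and}\qquad\rho_n\circ u^*e_n=\id.
\end{equation}
\end{lmm}

\begin{proof}
We claim that $K_n$ lies in degrees $0$ and $1$, that $\Hc^0(e_n)$ is invertible, and that $\tau:u^*K_n\to K_{nN}$ is zero on $\Hc^1$. Pullback is exact, so it suffices to prove the same assertions for the complexes $k_{n*}\Lambda$ on the stacks $V^{(n)}$. They are smooth local on $X$, so we may assume that $X$ is a scheme and that $V=\A_X$. By \eqref{chart}, $V^{(n)}$ then has the \'etale atlas $\A_X$. On these atlases $k_n$ is the inclusion of $\Gm{X}$, the morphism $u$ is $t\mapsto t^N$, and $\tau$ is pullback of cohomology classes along $t\mapsto t^N$. The claim now follows from Lemma \ref{line}, because
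\[
  \kappa(t^N)=N\kappa(t)=0.
\]

In particular there is a fibre sequence
\[
  \Lambda\xrightarrow{\ e_{nN}\ }K_{nN}\longrightarrow\Hc^1(K_{nN})[-1].
\]
As $u^*K_n$ lies in degrees $\leq1$, a morphism from it to the third term is determined by its effect on $\Hc^1$. Hence $\tau$ factors as $e_{nN}\circ\rho_n$. The endomorphism $\rho_n\circ u^*e_n$ of the sheaf $\Lambda$ satisfies $e_{nN}\circ\rho_n\circ u^*e_n=e_{nN}$. Applying $\Hc^0$ shows that it is the identity.
\end{proof}

\begin{prop}\label{acyclic}
The morphism $a:\triv(\Lambda)\to K$ is an equivalence.
\end{prop}

\begin{proof}
Let $G\in\D(X_0)^{\mui}$. By Yoneda's lemma, it suffices to show that composition with $a$ is a bijection from $\Hom(K,G)$ to
\[
  H:=\Hom(\triv(\Lambda),G)=\Hom(\Lambda,G_1).
\]
Put $H_n=\Hom(K_n,G_n)$. Since $G_n\simeq u_*G_m$ for $n\mid m$, adjunction gives
\[
  H=\Hom(\Lambda,G_m)\qquad\text{and}\qquad H_n=\Hom(u^*K_n,G_m).
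\]
In these terms the transition map $H_m\to H_n$ is composition with $\tau$. Composition with the $e_n$ gives compatible maps $r_n:H_n\to H$, and composition with $\rho_n$ gives a map $\sigma_n:H\to H_n$. The identities \eqref{retraction} say that $\sigma_nr_{nN}$ is the transition map $H_{nN}\to H_n$ and that $r_n\sigma_n=\id$. Thus $(r_n)$ is a pro-isomorphism from $(H_n)$ to the constant system $H$. It follows that $\varprojlim H_n\simeq H$ and $\varprojlim^1H_n=0$, and likewise with $G[-1]$ in place of $G$.

Mapping spaces in a limit of $\infty$-categories are limits of mapping spaces, so $\Map(K,G)=\varprojlim_n\Map(K_n,G_n)$. The directed set $\N_S$ is countable, hence has a cofinal sequence. The Milnor exact sequence therefore gives
\[
  \Hom(K,G)\xrightarrow{\ \sim\ }\varprojlim_nH_n\xrightarrow{\ \sim\ }H.
\]
This bijection sends $\varphi$ to $\varphi_1\circ e_1$, which is the adjoint of $\varphi\circ a$.
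\end{proof}

\begin{thm}\label{theorem}
The morphism $a$ identifies $sp:\triv(\Lambda)\to\Psi^t_{p,\eta}(\Lambda)$ with $b$. Consequently there is an equivalence
\[
  \Phi^t_p(\Lambda_X)^{\mui}\simeq\Phimi(\Lambda_{\Uc})\qquad\text{in }\D(X_0).
\]
\end{thm}

\begin{proof}
The adjoint of $b\circ a$ is the composite
\[
  \Lambda\xrightarrow{\ e_1\ }i^*s^*k_*\Lambda\xrightarrow{\ b^{\mui}\ }i^*j_*\Lambda.
\]
Base change morphisms are compatible with units, so this is $i^*$ of the unit $\Lambda\to j_*\Lambda$. By definition, that is also the adjoint of $sp$. Hence $b\circ a\simeq sp$, and Proposition \ref{acyclic} gives $\Phi^t_p(\Lambda)\simeq\cofib(b)$. As $(-)^{\mui}$ is exact,
\[
  \Phi^t_p(\Lambda)^{\mui}\simeq\cofib(b^{\mui})=\Phimi(\Lambda).\qedhere
\]
\end{proof}

\begin{rmk}\label{ambiguity}
It matters that the two morphisms are compared before taking fixed points. In \cite[proof of Theorem 9.6]{cp22}, both sides of \eqref{main} are written as cofibres of morphisms $\cofib(c_1(\Lc_{|X_0}))\to i^*j_*\Lambda$, and these are compared through their restrictions to $\Lambda$. By itself such a restriction does not determine the morphism, nor even its cofibre. For $X=\A$ over an algebraically closed field and $s=t$, source and target are both $\Lambda\oplus\Lambda(-1)[-1]$, and $\id\oplus\id$ and $\id\oplus\,0$ agree on $\Lambda$. In contrast, a morphism out of $\triv(\Lambda)$ is determined by its adjoint.
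\end{rmk}

\section{Non-constant coefficients and the first Chern class}\label{complements}

Let $q=\pi k:\Uc\to X$ be the projection.

\begin{thm}\label{general}
For $F\in\D^+(X)$ there is an equivalence, natural in $F$,
\[
  \Phi^t_p(F)^{\mui}\simeq\Phimi(q^*F).
\]
\end{thm}

\begin{proof}
Put $K(F)=\bar i^*\bar s^*\bar k_*q^*F$. Since $\pi s=\id$, Construction \ref{lift} gives natural morphisms
\[
  \triv(i^*F)\xrightarrow{\ a\ }K(F)\xrightarrow{\ b\ }\Psi^t_{p,\eta}(j^*F).
\]
As before, $b\circ a\simeq sp$ and $\cofib(b^{\mui})=\Phimi(q^*F)$. We must show that $a$ is an equivalence.

Write $\pi_n:V^{(n)}\to X$ for the projection and consider
\begin{equation}\label{projection}
  k_{n*}\Lambda\otimes\pi_n^*F\longrightarrow k_{n*}q^*F,
\end{equation}
the morphism which is the identity over $\Uc$. These morphisms are compatible with units and transition morphisms, because a morphism with target $k_{m*}q^*F$ is determined by its restriction to $\Uc$.

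To see that \eqref{projection} is invertible, pass to the atlas $\A_X$ as in Lemma \ref{kummer}. By localization, we need the canonical morphism $z^!\Lambda\otimes F\to z^!\pi^*F$ to be invertible. By Poincar\'e duality it is a twist and shift of $z^!\pi^!\Lambda\otimes F\to z^!\pi^!F$, which is the identity of $F$ since $\pi z=\id$.

Thus $K(F)_n\simeq K_n\otimes F$, where $F$ is pulled back to $X_0^{(n)}$, and the morphisms $\rho_n\otimes F$ satisfy \eqref{retraction}. The proof of Proposition \ref{acyclic} uses only these identities. It therefore applies with $i^*F$ in place of $\Lambda$.
\end{proof}

\begin{rmk}
The Chern class formula of \cite[Proposition 9.5]{cp22} can be read off afterwards. Proposition \ref{acyclic} gives $\triv(\Lambda)^{\mui}\simeq K_1=s_0^*z^*k_*\Lambda$. The zero section of $V$ has normal bundle $\Lc$, so its Gysin triangle and the self-intersection formula yield
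\[
  \triv(\Lambda)^{\mui}\simeq\cofib\bigl(c_1(\Lc_{|X_0}):\Lambda(-1)[-2]\longrightarrow\Lambda\bigr).
\]
\end{rmk}

\end{document}
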